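\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[width=13cm,height=20cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\JJ}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\del}{\partial}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\Large\sffamily Real Poisson geometry of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every generalized complex manifold has an underlying real Poisson structure. We show that if this Poisson structure is generically nondegenerate, then it determines the generalized complex structure, together with its twisting, up to a unique gauge transformation and a choice of signs. The type change locus may be arbitrarily singular and non-reduced. We determine which signs occur, and which Poisson structures arise. In particular, the holomorphic Poisson germ which classifies the structure locally is determined, up to conjugation of direct factors, by the smooth isomorphism class of its imaginary part. For germs of arbitrary rank, we prove that this remains true for real analytic isomorphisms, and that it fails for smooth ones.
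\end{abstract}

\section{Introduction}

Let $H$ be a closed real 3-form on a manifold $M$. A generalized complex structure with twisting $H$ is an orthogonal complex structure $\JJ$ on $TM\oplus T^*M$ whose $+i$-eigenbundle $L$ is closed under the $H$-twisted Courant bracket~\cite{Hitchin,Gualtieri}. A real 2-form $B$ acts by $e^B(X+\xi)=X+\xi+i_XB$, and we choose signs so that it changes the twisting to $H+dB$. We call $e^B$ a \emph{gauge transformation} whether or not $B$ is closed.

The component $Q:T^*M\to TM$ of $\JJ$ is a real Poisson structure, and is gauge invariant. The two basic examples, both with $H=0$, are
\begin{equation}\label{basic}
\JJ_\omega=\begin{pmatrix}0&-\omega^{-1}\\ \omega&0\end{pmatrix},\qquad
\JJ_\sigma=\begin{pmatrix}-I&Q_\sigma\\0&I^*\end{pmatrix},
\end{equation}
where $\omega$ is a symplectic form, $\sigma$ is a Poisson structure which is holomorphic for the complex structure $I$, and $Q_\sigma=2i(\sigma-\bar\sigma)=-4\Im\sigma$. By a \emph{holomorphic Poisson germ} we always mean a germ at $0\in\C^k$ which vanishes at $0$. The local classification is due to Bailey, and to Bailey and Gualtieri.

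\begin{thm}[\cite{Bailey,BG}]\label{known}
Near any point, a generalized complex structure is gauge equivalent, in suitable coordinates, to $\JJ_\sigma\times\JJ_\omega$, with $\sigma$ a holomorphic Poisson germ and $\omega$ the Darboux form. If the germs $\JJ_\sigma$ and $\JJ_\tau$ are related by a diffeomorphism and a closed 2-form, then $\sigma$ and $\tau$ are holomorphically isomorphic. The zero schemes of the local models make the complex locus $\{Q=0\}$ into a complex analytic space, in a natural way.
\end{thm}

The uniqueness statement assumes that the whole of $\JJ$ is known. In this paper we ask how much can be recovered from the real tensor $Q$ alone, with no complex structure, gauge transformation or twisting given. There is one evident ambiguity. If $\sigma$ is holomorphic for $I$, then
\[
\sigma^\dagger=-\bar\sigma
\]
is holomorphic for $-I$ and has the same imaginary part. So $\sigma_1\times\sigma_2$ and $\sigma_1\times\sigma_2^\dagger$ have the same real Poisson structure. We say that two germs \emph{agree up to conjugation of factors} if they are holomorphically isomorphic to a pair of this form, where either factor may be a point.

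Call $\JJ$ \emph{generically symplectic} if $Q$ is invertible on a dense set; on a connected manifold, it suffices that $Q$ be invertible at one point. For such structures we show that there is no other ambiguity. Theorem~\ref{rigid} says that $Q$ and a coorientation of its degeneracy locus determine $(\JJ,H)$ up to a unique gauge transformation. Corollary~\ref{local} says that generically nondegenerate holomorphic Poisson germs with smoothly isomorphic imaginary parts agree up to conjugation of factors. In Theorem~\ref{global} we list all generalized complex structures with a given $Q$; on a compact manifold the number of gauge classes is a power of two. It follows that a smooth Poisson diffeomorphism which preserves the coorientation also preserves the twisting class, and is automatically holomorphic on the complex locus. Theorem~\ref{recog} characterizes the Poisson structures which occur, by a divisibility condition on smooth functions.

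Without the nondegeneracy hypothesis, the answer depends on the regularity of the isomorphism. Theorem~\ref{degenerate} shows that any germ $\sigma$ is determined up to conjugation of factors by the real analytic class of $Q_\sigma$, and is determined formally by its smooth class. In Section~\ref{example} we show that the word ``formally'' cannot be removed.

The closest earlier results are those of Cavalcanti and Gualtieri~\cite{CG}, for a smooth reduced type change locus, and of Cavalcanti, Klaasse and Witte~\cite{CKW}, for normal crossings. They identify these structures, modulo gauge, with certain cooriented symplectic forms on an elliptic tangent bundle. For a general divisor the logarithmic vector fields do not form a bundle, and we work instead with factorization of Taylor series. Conjugation of factors is the ambiguity found by Ephraim~\cite{Ephraim} for smooth equivalences of complex space germs, and by Der\'e~\cite{Dere} for Lie algebras. Our results concern uniqueness and recognition. They do not settle the larger problem of which closed manifolds admit a generalized complex structure; see~\cite{CW} for recent obstructions in the stable four-dimensional case.

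\section{Coorientation of the degeneracy locus}\label{coor}

In Sections~\ref{coor}--\ref{globalsec} all structures are generically symplectic, and $D$ denotes the set where $Q$ is not invertible. On $M\setminus D$ there is a unique real 2-form $B$ such that
\begin{equation}\label{matrix}
\JJ=e^B\begin{pmatrix}0&Q\\-Q^{-1}&0\end{pmatrix}e^{-B}
=\begin{pmatrix}-QB&Q\\-Q^{-1}-BQB&BQ\end{pmatrix}.
\end{equation}
There $L$ is the graph of the complex 2-form $\Omega=B+iQ^{-1}$, and $H=d\Omega$. By continuity $\Omega$ determines $\JJ$ and $H$. A gauge transformation adds to $\Omega$ a real 2-form which is smooth on all of $M$.

By a \emph{model} for $\JJ$ we mean a chart $(z,y)\in\C^k\times\R^{2m}$ as in Theorem~\ref{known}. Its \emph{Pfaffian} is the holomorphic function $f(z)=\Pf\sigma$. In a model,
\begin{equation}\label{model}
D=\{f=0\},\qquad \Pf Q=c\,|f|^2,\qquad \Omega-\sigma^{-1}\ \text{is smooth},
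\end{equation}
where $c$ is a nonzero constant. In particular $f\Omega$ is smooth.

Let $D^\circ$ be the set of points near which $D$ is a smooth submanifold. In any model this is the regular locus of the reduced hypersurface $\{f=0\}$, because a smooth submanifold of $\C^k$ whose tangent spaces are complex on a dense set is a complex submanifold. The closures of the connected components of $D^\circ$ are the \emph{irreducible components} of $D$. A model orients the normal bundle of $D^\circ$, and this \emph{coorientation} depends only on the gauge class of $\JJ$. Indeed, the determinant of the projection $L\to TM\otimes\C$ is $f^2$ times a nowhere vanishing function, and the positive meridians are those along which it has positive winding number.

Write $\F_p$ for the ring of Taylor series at $p$ of smooth complex functions. It is a unique factorization domain. For functions $a,b$ we write $a\sim b$ at $p$ if their Taylor series differ by a unit of $\F_p$. We use two standard facts.

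\begin{enumerate}
\item[(A)] A holomorphic germ which belongs formally to an ideal of convergent power series belongs to that ideal, and an irreducible holomorphic germ is irreducible in $\C[[z]]$; both follow from~\cite{Artin}. Setting $\bar z=y=0$, we see that it is also irreducible in $\F_p=\C[[z,\bar z,y]]$, and that nonzero holomorphic and antiholomorphic germs are coprime there.
\item[(B)] Let $f$ be a nonzero real analytic function on a connected open set in $\R^N$. If the Taylor series of a smooth function $a$ is divisible by that of $f$ at every point, then $a=fb$ with $b$ smooth~\cite[VI, Theorem~1.1]{Malgrange}. This holds for complex-valued $f$ as well: divide $\bar fa$ by $|f|^2$.
\end{enumerate}

The next lemma shows that a Taylor series at a singular point of $D$ detects the coorientation at nearby regular points.

\begin{lem}\label{winding}
Let $\varphi$ be an irreducible factor of the germ of $f$ at $p\in D$, and let $\psi$ be a smooth function with $\psi\sim\varphi$ (respectively $\psi\sim\bar\varphi$) at $p$. Then arbitrarily near $p$ there is a disc $\Delta$ which meets $D$ only at its centre, transversally and positively, in a point of $D^\circ\cap\{\varphi=0\}$, and such that $\psi$ has winding number $1$ (respectively $-1$) along $\del\Delta$.
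\end{lem}

\begin{proof}
Put $p$ at the origin and write $z=(z_1,z')$. After a linear change of coordinates, we may take the irreducible factors of $f$ to be Weierstrass polynomials in $z_1$. Let $h$, of degree $d$, be the product of the distinct factors. Its discriminant is not identically zero, so there is a vector $c$ for which the discriminant at $z'=tc$ is bounded below by a power of $t$, for small $t>0$. The roots of $h(\cdot,tc)$ are $O(t^{1/d})$, and it follows that they are at least $2t^N$ apart, for some $N\geq1$.

Choose a root $\zeta(t)$ of $\varphi(\cdot,tc)$ and put
\[
\Delta_t=\{\,|z_1-\zeta(t)|\leq t^N,\ z'=tc,\ y=0\,\}.
\]
This disc meets $D$ as required, and $|\varphi|\geq t^{Nd}$ on its boundary. By Borel's lemma, $\psi=u\varphi+\rho$ or $\psi=u\bar\varphi+\rho$, with $u(p)\neq0$ and $\rho$ flat at $p$. Since $\Delta_t$ lies within $O(t^{1/d})$ of $p$, the function $\rho$ is smaller there than any power of $t$. For small $t$ it does not affect the winding number.
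\end{proof}

Now let $\JJ$ and $\JJ'$ have the same Poisson structure $Q$. Their coorientations either agree or disagree along each irreducible component of $D$. Write $D_+$ and $D_-$ for the unions of the components of the first and second kind. Let $f$ and $g$ be the Pfaffians of models for $\JJ$ and $\JJ'$, both defined near $p$. They are holomorphic in two charts which are only smoothly related. Each local branch of $D$ at $p$ has connected intersection with $D^\circ$, so the germ of $f$ factors as $f=f_+f_-$, where $f_\pm$ collects the branches belonging to $D_\pm$, with their multiplicities.

\begin{lem}\label{jets}
At every point $p$ common to the two models, $g\sim f_+\bar f_-$.
\end{lem}

\begin{proof}
Write $f\sim\prod\varphi_j^{m_j}$ with the $\varphi_j$ irreducible and distinct. By~\eqref{model} we have $g\bar g\sim f\bar f$, so (A) gives
\[
g\sim\prod\varphi_j^{a_j}\bar\varphi_j^{\,b_j},\qquad a_j+b_j=m_j .
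\]
Suppose $a_j>0$. By (A), applied in the second model, some irreducible holomorphic factor $\psi$ of $g$ satisfies $\psi\sim\varphi_j$. Take the disc $\Delta$ of Lemma~\ref{winding}. On $\Delta$, the function $\psi$ can vanish only at the centre. If $\nu\geq0$ is its order of vanishing along $D$ at that point, then its winding number along $\del\Delta$ is $\nu$ when the coorientations agree and $-\nu$ when they disagree. The winding number is $1$, so the branch $\{\varphi_j=0\}$ belongs to $D_+$. In the same way, $b_j>0$ implies that it belongs to $D_-$. Hence $(a_j,b_j)$ is $(m_j,0)$ for branches of $D_+$, and $(0,m_j)$ for branches of $D_-$.
\end{proof}

\section{Gauge equivalence from Poisson equivalence}

We first treat the case where the coorientations agree.

\begin{thm}\label{rigid}
Let $\JJ$ and $\JJ'$ be generically symplectic generalized complex structures on $M$, with twistings $H$ and $H'$. Suppose that they have the same Poisson structure and induce the same coorientation of $D^\circ$. Then there is a unique smooth real 2-form $\beta$ with $\JJ'=e^\beta\JJ e^{-\beta}$. It satisfies $H'=H+d\beta$.
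\end{thm}

\begin{proof}
On $M\setminus D$ we must take $\beta=\Omega'-\Omega$, which is real. It suffices to show that this form extends smoothly, since the identities then hold by continuity.

Choose models with Pfaffians $f$ and $g$. By Lemma~\ref{jets}, $g\sim f$ at every point of their overlap. By (B), $g=uf$ with $u$ smooth and nowhere zero. Hence $\alpha=f\beta$ is smooth. Since $\beta$ is real, $\bar f\alpha=f\bar\alpha$. By (A), $f$ and $\bar f$ are coprime in each $\F_p$, so $f$ divides the Taylor series of $\alpha$ at every point. By (B), $\beta$ is smooth.
\end{proof}

Where the coorientations agree on some branches and disagree on others, $\sigma^{-1}$ has a partial fraction decomposition.

\begin{lem}\label{partial}
In the situation of Lemma~\ref{jets}, there are germs at $p$ of meromorphic 2-forms $\Theta_\pm$, with poles only along $D_\pm$, such that $\sigma^{-1}=\Theta_++\Theta_-$.
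\end{lem}

\begin{proof}
The forms $f\Omega$ and $g\Omega'$ are smooth, so $\Omega$ and $\Omega'$ have Taylor expansions with coefficients in the field of fractions of $\F_p$. As their imaginary parts are equal,
\[
\Omega=\bar\Omega+\Omega'-\bar\Omega'.
\]
By Lemma~\ref{jets}, the terms on the right have denominators $\bar f$, $f_+\bar f_-$ and $\bar f_+f_-$. Multiplying by $f\bar f$ and using~\eqref{model}, we find that the coefficients of $\bar f\cdot(f\sigma^{-1})$ lie in the ideal $(f_+,f_-)$ of $\C[[z,\bar z,y]]$. Extract the coefficient of any monomial in $\bar z$ which occurs in $\bar f$. This shows that the coefficients of the holomorphic form $f\sigma^{-1}$ lie in $(f_+,f_-)\C[[z]]$. By (A), $f\sigma^{-1}=f_-\alpha_++f_+\alpha_-$ with $\alpha_\pm$ holomorphic. Take $\Theta_\pm=\alpha_\pm/f_\pm$.
\end{proof}

Such a decomposition forces the germ to be a product. The second step of the proof is a version, for meromorphic forms, of the splitting theorem for Dirac structures~\cite{Blohmann}.

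\begin{lem}\label{product}
Let $\sigma$ be a generically nondegenerate holomorphic Poisson germ whose degeneracy locus is the union of hypersurfaces $D_+$ and $D_-$ with no common branch. Suppose $\sigma^{-1}=\Theta_++\Theta_-$, where $\Theta_\pm$ is meromorphic with poles only along $D_\pm$. Then $\sigma\cong\sigma_+\times\sigma_-$, by an isomorphism taking $D_\pm$ to $\{\Pf\sigma_\pm=0\}$.
\end{lem}

\begin{proof}
A meromorphic tensor whose poles lie both in $D_+$ and in $D_-$ is holomorphic. This applies to $d\Theta_+=-d\Theta_-$. After adding and subtracting a holomorphic 2-form, we may therefore assume that the $\Theta_\pm$ are closed.

\emph{Step 1.} View 2-forms as maps $T\to T^*$. The endomorphisms $A_\pm=\sigma\Theta_\pm$ sum to the identity, so they are holomorphic. So are their transposes $\Theta_\pm\sigma$. Therefore
\[
C=\Theta_+A_-=(\Theta_+\sigma)\Theta_-
\]
is holomorphic, and likewise $\Theta_-A_+$. Now $A_+A_-=\sigma C$ vanishes at the origin. Thus $A_\pm(0)$ are complementary projections, and $T_0=V_+\oplus V_-$, where $V_\pm$ is the image of $A_\pm(0)$. Moreover, every vector in $V_-$ is the value of a holomorphic vector field $v=A_-X$ for which $i_v\Theta_+=CX$ is holomorphic.

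\emph{Step 2.} Take such a field with $v(0)\neq0$, and coordinates with $v=\del_{z_1}$. Integrate the coefficients of $i_v\Theta_+$ with respect to $z_1$. This gives a holomorphic 1-form $\eta$ with $i_v\eta=0$ and $i_vd\eta=i_v\Theta_+$. The closed form $\Theta_+-d\eta$ is annihilated by $i_v$, so it is pulled back from the quotient by the flow of $v$. If $v'$ is another field having holomorphic contraction with $\Theta_+$, we restrict it to $\{z_1=0\}$ and project it to the quotient. The result has holomorphic contraction with the descended form.

By induction on $\dim V_-$, we obtain a holomorphic submersion $\pi_+$ with $\ker d\pi_+(0)=V_-$, such that $\Theta_+$ differs from a pullback $\pi_+^*\Theta_+'$ by a closed holomorphic form. Construct $\pi_-$ in the same way. Then $(\pi_+,\pi_-)$ is a coordinate system, and
\[
\sigma^{-1}-d\lambda=\pi_+^*\Theta'_++\pi_-^*\Theta'_-
\]
for some holomorphic 1-form $\lambda$.

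\emph{Step 3.} Since $\sigma(0)=0$, the bivectors $\sigma_t=(1-t\,\sigma\, d\lambda)^{-1}\sigma$ are holomorphic near the origin for all $t\in[0,1]$. They have the same degeneracy locus, and $\sigma_t^{-1}=\sigma^{-1}-t\,d\lambda$. The vector fields $\sigma_t\lambda$ vanish at the origin, so their flow exists near it up to time one. By Moser's argument the flow takes $\sigma$ to $\sigma_t$, and by continuity it preserves each branch of the degeneracy locus. Finally, $\sigma_1$ is the product of the bivectors $\sigma_\pm=(\Theta'_\pm)^{-1}$, which are therefore holomorphic. Their degeneracy loci are the polar sets of $\Theta'_\pm$. These are contained in $D_\pm$ and together cover $D_+\cup D_-$, so they equal $D_\pm$.
\end{proof}

Together these give the main local result.

\begin{cor}\label{local}
Let $\sigma$ and $\tau$ be generically nondegenerate holomorphic Poisson germs. Then $\Im\sigma$ and $\Im\tau$ are isomorphic as germs of smooth real Poisson structures if and only if $\sigma$ and $\tau$ agree up to conjugation of factors.
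\end{cor}

\begin{proof}
Sufficiency was noted in the introduction. Conversely, use the smooth isomorphism to regard $\JJ_\sigma$ and $\JJ_\tau$ as structures on one germ of manifold, with the same $Q$. By Lemmas~\ref{partial} and~\ref{product} we may write $\sigma=\sigma_+\times\sigma_-$, where $\sigma_\pm$ degenerates along $D_\pm$. Put $\sigma'=\sigma_+\times\sigma_-^\dagger$. Then $\JJ_{\sigma'}$ and $\JJ_\tau$ have the same Poisson structure and the same coorientation. By Theorem~\ref{rigid} they are related by a smooth 2-form, which is closed because both twistings vanish. Theorem~\ref{known} now gives $\tau\cong\sigma'$.
\end{proof}

\section{Global classification}\label{globalsec}

Because the gauge transformation in Theorem~\ref{rigid} is unique, local structures always glue.

\begin{lem}\label{glue}
Let $Q$ be a Poisson structure on $M$ which is invertible on a dense set. Suppose that $M$ is covered by open sets $U_i$ carrying generalized complex structures $\JJ_i$ with Poisson structure $Q$, whose coorientations agree on overlaps. Then there is a generalized complex structure on $M$, for some twisting, which is gauge equivalent to $\JJ_i$ on each $U_i$.
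\end{lem}

\begin{proof}
By Theorem~\ref{rigid}, the real forms $\Omega_j-\Omega_i$ are smooth on $U_i\cap U_j$. Take a subordinate partition of unity $\rho_j$, and transform $\JJ_i$ by $\sum_j\rho_j(\Omega_j-\Omega_i)$. Each of the resulting structures has complex 2-form $\sum_j\rho_j\Omega_j$, so they and their twistings agree on overlaps.
\end{proof}

\begin{defn}
Let $S$ be a union of irreducible components of $D$, and let $S^c$ be the union of the others. We say that $S$ is \emph{split} if at each point of $S\cap S^c$ there is a model with $\sigma=\sigma_1\times\sigma_2$, in which $S=\{\Pf\sigma_1=0\}$ and $S^c=\{\Pf\sigma_2=0\}$. A minimal nonempty split subset is called a \emph{block}.
\end{defn}

\begin{thm}\label{global}
Let $(M,\JJ)$ be a generically symplectic generalized complex manifold with Poisson structure $Q$. The assignment $\JJ'\mapsto D_-$ is a bijection from the gauge classes of generalized complex structures with Poisson structure $Q$ and arbitrary twisting, to the split subsets of $D$. The split subsets form a Boolean algebra. If $M$ is compact, there are exactly $2^r$ such gauge classes, where $r$ is the number of blocks.
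\end{thm}

\begin{proof}
The set $D_-$ is split by Lemmas~\ref{partial} and~\ref{product}, and the assignment is injective by Theorem~\ref{rigid}. Conversely, let $S$ be split. Replace the model $\sigma_1\times\sigma_2$ by $\sigma_1^\dagger\times\sigma_2$ near points of $S\cap S^c$, replace $\sigma$ by $\sigma^\dagger$ near the other points of $S$, and keep $\JJ$ on $M\setminus S$. These local structures have Poisson structure $Q$ and reverse the coorientation exactly along $S$. Lemma~\ref{glue} gives $\JJ'$ with $D_-=S$.

If $S$ is split then so is $S^c$. Let $S$ and $T$ be split; we show that the union of their common components is split. At a given point write $\sigma=\sigma_1\times\sigma_2$ according to $S$, where a factor may be a point. Since $T$ is of the form $D_-$, Lemma~\ref{partial} gives, in this same model, $\sigma^{-1}=\Theta+\Theta'$ with poles along $T$ and $T^c$ respectively. Restrict this identity to a slice on which the second factor is fixed at a nearby point where $\sigma_2$ is nondegenerate. We obtain a decomposition of $\sigma_1^{-1}$ which separates the branches of $S$ lying in $T$ from those lying in $T^c$. Lemma~\ref{product}, applied to $\sigma_1$, gives the required product.

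If $M$ is compact, $D$ has finitely many irreducible components. The Boolean algebra is then finite, and its atoms are the blocks.
\end{proof}

We write $\JJ^\dagger$ for the structure with complex 2-form $-\bar\Omega$. It has local models $\sigma^\dagger$ and twisting $-H$, and corresponds to $S=D$. In real dimension four the blocks are the connected components of $D$, since a nontrivial product of generically nondegenerate germs has complex dimension at least four.

\begin{cor}\label{diffeo}
Let $\phi:(M,\JJ)\to(M',\JJ')$ be a smooth diffeomorphism of generically symplectic generalized complex manifolds which preserves the real Poisson structures. If $\phi$ preserves coorientations, then it becomes an isomorphism of generalized complex manifolds after a unique gauge transformation. In particular $\phi^*[H']=[H]$, and $\phi$ induces an isomorphism of the complex loci as complex analytic spaces. If $M$ is compact with only one block, then $\phi$ preserves coorientations for one of $\JJ$ and $\JJ^\dagger$.
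\end{cor}

\begin{proof}
Apply Theorems~\ref{rigid} and~\ref{global} to $\phi^*\JJ'$, and use the last statement of Theorem~\ref{known}.
\end{proof}

It remains to recognize the Poisson structures which occur. In view of Lemma~\ref{glue}, this is a local question apart from the choice of a coorientation. Call a smooth complex function $f$ on $U$ \emph{admissible} if it is nonzero on a dense set and, in $C^\infty(U,\C)$, $f$ divides $a$ whenever it divides $\bar fa$. No analyticity is assumed.

\begin{thm}\label{recog}
Let $Q$ be a smooth Poisson structure which is invertible on a dense set. Then $Q$ is, near $p$, the Poisson structure of a generalized complex structure if and only if, on a dense open subset of some neighbourhood $U$ of $p$,
\[
Q^{-1}=\Im(\alpha/f),
\]
where $\alpha$ is a smooth complex 2-form on $U$ and $f$ is admissible.
\end{thm}

\begin{proof}
For necessity, take the Pfaffian $f$ of a model, which is admissible by (A) and (B), and $\alpha=f\Omega$.

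For sufficiency, observe that a densely defined function $F$ extends smoothly if $f^jF$ and $\bar f^{\,l}F$ do. Indeed, if $j>0$ then $f$ divides $\bar f^{\,l}(f^jF)$, hence it divides $f^jF$, and we may lower $j$. Put $\Omega=\alpha/f=B+iQ^{-1}$. The observation applies to $Q\Omega=Q\bar\Omega+2i$. So $Q\Omega$, $Q\bar\Omega$, $QB$ and their transposes are smooth. It then applies to
\[
Q^{-1}+BQB=\bar\Omega(Q\Omega)=(\bar\Omega Q)\Omega,
\]
and also to $H=d\Omega=d\bar\Omega$. Thus~\eqref{matrix} and $H$ extend smoothly over $U$. They satisfy the equations of a generalized complex structure on a dense set, and hence everywhere.
\end{proof}

\section{Germs of arbitrary rank}

When $\sigma$ is everywhere degenerate there is no Pfaffian to factor, and we factor the germ itself. The tool, proved in Appendix~\ref{app}, is the following. Formal Poisson germs are also assumed to vanish at the origin.

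\begin{thm}\label{KS}
Every holomorphic Poisson germ is a product of indecomposable ones, which are unique up to order and isomorphism. The same holds for formal Poisson germs.
\end{thm}

\begin{thm}\label{degenerate}
Let $\sigma$ and $\tau$ be any holomorphic Poisson germs. Then $\Im\sigma$ and $\Im\tau$ are real analytically isomorphic if and only if $\sigma$ and $\tau$ agree up to conjugation of factors. If $\Im\sigma$ and $\Im\tau$ are smoothly isomorphic, then the formal germs of $\sigma$ and $\tau$ agree up to conjugation of factors.
\end{thm}

\begin{proof}
Treating $z$ and $\bar z$ as independent variables, the complexification of $Q_\sigma$ is $2i$ times the product $\sigma\times\sigma^\dagger$. A real analytic isomorphism therefore complexifies to a holomorphic isomorphism
\[
\sigma\times\sigma^\dagger\cong\tau\times\tau^\dagger,
\]
and the Taylor series of a smooth isomorphism gives a formal one. The involution $\dagger$ preserves products and indecomposability. By Theorem~\ref{KS}, for each indecomposable germ $\zeta$, the number of factors isomorphic to $\zeta$ or $\zeta^\dagger$ is the same for $\sigma$ as for $\tau$. So $\tau$ is obtained by conjugating some of the factors of $\sigma$. The converse is clear.
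\end{proof}

\section{Example}\label{example}

We construct holomorphic Poisson germs $\sigma,\tau$ on $\C^5$ whose imaginary parts are smoothly isomorphic, but which do not agree up to conjugation of factors. So nondegeneracy cannot be dropped from Corollary~\ref{local}. The underlying phenomenon, that small divisors can obstruct holomorphic but not smooth conjugacy of vector fields, is known from the work of Dumortier and Roussarie~\cite{DR}. We give a direct construction.

Choose an irrational $\alpha\in(1,2)$, an infinite set $\mathcal N$ of positive integers $q$, and for each of them an integer $p\in[q,2q]$, such that $\epsilon_q=p-\alpha q$ satisfies $|\epsilon_q|\leq q^{-2q}$. On $\C^3$, let
\[
v=z_1\del_{z_1}+iz_2\del_{z_2}-(\alpha+i)z_3\del_{z_3},\qquad m_q=z_1^pz_2^qz_3^q ,
\]
so that $v(m_q)=\epsilon_qm_q$. The function $g=\sum_{q\in\mathcal N}q^q\epsilon_qm_q$ is entire. The equation $v(u)=g$ has no holomorphic solution near $0$, because the monomial $m_q$, of degree at most $4q$, would appear in $u$ with coefficient $q^q$.

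There is, however, a smooth function $u$ on the unit polydisc with
\begin{equation}\label{cohom}
v(u)=g,\qquad \bar v(u)=0 .
\end{equation}
To find it, put $\rho=|z_1|^\alpha|z_2||z_3|$ and $\theta=\log|z_1|-i\log|z_2|$. Away from the coordinate hyperplanes, $v(\rho)=\bar v(\rho)=\bar v(\theta)=0$ and $v(\theta)=1$. Fix a smooth function $\chi$ which is $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and let $\chi_q=\chi(q^8\rho)$. The smooth function $\chi_qm_qe^{-\epsilon_q\theta}$ is annihilated by $v$ and $\bar v$. Hence
\[
u_q=q^qm_q\big(1-\chi_qe^{-\epsilon_q\theta}\big)
=q^qm_q(1-\chi_q)+q^qm_q\chi_q\big(1-e^{-\epsilon_q\theta}\big)
\]
satisfies $v(u_q)=q^q\epsilon_qm_q$ and $\bar v(u_q)=0$.

Fix $s$. On the support of $\chi_q$, every $|z_j|$ is at least $q^{-8}/2$, so the $C^s$ norms of $\chi_q$, $\theta$ and $m_q$ there are bounded by a polynomial in $q$. On the support of $1-\chi_q$, some $|z_j|$ is at most $q^{-2}$, so for $q\geq s$ the derivatives of $m_q$ of order at most $s$ are bounded there by $(4q)^sq^{-2(q-s)}$. Together with the bound on $\epsilon_q$, this shows that both summands of $u_q$ have $C^s$ norm at most $q^{-q}$ times a polynomial in $q$. Thus $u=\sum u_q$ is smooth, vanishes at $0$, and solves~\eqref{cohom}.

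On $\C^5$, with coordinates $(z,t,w)$, consider the holomorphic Poisson germs
\[
\sigma=v\wedge\del_w,\qquad \tau=(v+g\,\del_t)\wedge\del_w .
\]
By~\eqref{cohom}, the diffeomorphism $(z,t,w)\mapsto(z,t+u(z),w)$ takes $\sigma$ to $\tau$ as complex bivector fields. In particular it takes $\Im\sigma$ to $\Im\tau$.

The germ $\sigma$ has a holomorphic Casimir function with nonzero differential at the origin, namely $t$. A product has this property if and only if one of its factors does, so the property survives conjugation of factors. Suppose $\tau$ had such a Casimir $F$. Then $\del_wF=0$ and $v(F)+g\,\del_tF=0$, and the linear terms show that $dF(0)$ is a multiple of $dt$. The level set of $F$ through the origin would be a holomorphic graph $t=u_0(z)$ with $v(u_0)=g$, which is impossible.

\appendix

\section{Unique factorization of Poisson germs}\label{app}

Here we prove Theorem~\ref{KS}. The outline is that of the classical Krull--Schmidt theorem; compare Hauser and M\"uller~\cite{HM} for germs of analytic spaces. We treat the holomorphic and formal cases together. A \emph{morphism} is a Poisson map fixing the origin, and $d$ denotes its differential there. Since all structures vanish at the origin, both the inclusion of a factor into a product and the projection onto a factor are morphisms.

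\subsection{A Fitting decomposition}

Let $Z$ be a direct factor of $Y_1\times Y_2$, with inclusion $(a,b):Z\to Y_1\times Y_2$ and projection $r:Y_1\times Y_2\to Z$. Define morphisms $m:Z\times Z\to Z$ and $f,g:Z\to Z$ by
\[
m(x,x')=r(a(x),b(x')),\qquad f(x)=m(x,0),\qquad g(x)=m(0,x).
\]
Since $m(x,x)=x$, we have $df+dg=1$. Since $(a,b)$ is Poisson,
\begin{equation}\label{commute}
\{f^*u,g^*w\}=0\quad\text{for all functions }u,w .
\end{equation}
Write $T_0Z=V_0\oplus V_1\oplus V_*$, where $V_0$ and $V_1$ are the generalized eigenspaces of $df$ for the eigenvalues $0$ and $1$, and $V_*$ is the sum of the others.

\begin{lem}\label{stable}
There are Poisson submanifolds $W_0,W_1\subset Z$ tangent to $V_0,V_1$.
\end{lem}

\begin{proof}
By the symmetry between $f$ and $g$, it suffices to find $W_0$. Choose linear coordinates $(x,y)$ with $V_0=\{x=0\}$, in which
\[
f(x,y)=(Ax+R(x,y),\,Ny+S(x,y)),
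\]
with $A$ invertible, $N$ nilpotent, and $R,S$ of order at least two. A graph $x=h(y)$ is $f$-invariant if
\[
h(y)=A^{-1}\Big(h\big(Ny+S(h(y),y)\big)-R(h(y),y)\Big).
\]
This has a formal solution of order at least two, because $h\mapsto A^{-1}h\circ N$ is nilpotent in each degree. In the holomorphic case, choose norms making $\|N\|$ and $\|A^{-1}\|\|N\|$ small. The right side is then a contraction, for the norm $\sup|h(y)|/|y|$, of the holomorphic 1-Lipschitz maps with $h(0)=0$ on a small ball. Its fixed point has $dh=0$. In either case let $W_0$ be the graph, and change coordinates so that $W_0=\{x=0\}$.

Let $\mm$ be the maximal ideal, and let $J_k$ be the ideal generated by $(f^k)^*\mm$. The ideal $J_0=\mm$ is Poisson. Suppose $J_k$ is Poisson and $u\in J_k$. Then $\{f^*u,f^*w\}=f^*\{u,w\}$ lies in $J_{k+1}$, and $\{f^*u,g^*w\}=0$ by~\eqref{commute}. As $df+dg=1$, the functions $f^*w$ and $g^*w$ include a coordinate system. So $J_{k+1}$ is Poisson.

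Since $W_0$ is invariant and $A$ is invertible, the components of $(f^k)^*x$ generate the ideal $(x)$. Since $f|_{W_0}$ has nilpotent differential, for each $l$ we have $(x)\subset J_k\subset(x)+\mm^l$ when $k$ is large. Hence $(x)=\bigcap_kJ_k$ is a Poisson ideal.
\end{proof}

\begin{lem}\label{trivial}
There is a submanifold $W_*\subset Z$, tangent to $V_*$, along which the Poisson structure $\sigma$ of $Z$ vanishes.
\end{lem}

\begin{proof}
Fix $k$, and let $E$ be the ring of power series on $V_*$ modulo terms of degree at least $k$. Given a map $h$ from $(V_*,0)$ to a Poisson germ of dimension $n$, pull back the Poisson matrix to an endomorphism of $E^n$, and let $\ell(h)$ be the complex dimension of its image. Composition with a morphism multiplies this matrix on both sides, so it cannot increase $\ell$. For a map into a product, $\ell$ is the sum of its values on the components. Therefore
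\[
\ell(fh)+\ell(gh)\leq\ell(ah)+\ell(bh)\leq\ell(h).
\]
Let $h$ be the linear inclusion of $V_*$ in some coordinates. The sum of $\ell(wh)$ over the $2^j$ words $w$ of length $j$ in $f$ and $g$ is at most $\ell(h)$, so $\ell(wh)=0$ for some word $w$. Both $df$ and $dg$ restrict to automorphisms of $V_*$. After a linear reparametrization, $wh$ is thus a solution of the equations $\sigma\circ h'=0$ modulo degree $k$, with the same 1-jet as $h$.

We now use strong approximation~\cite{Wavrik,PP}: for a system of convergent (respectively formal) power series equations, a solution modulo sufficiently high degree has the same 1-jet as an exact convergent (respectively formal) solution. The image of this exact solution is $W_*$.
\end{proof}

\begin{cor}\label{fitting}
$Z\cong W_1\times W_*\times W_0$. In particular, if $Z$ is indecomposable, then $df$ is nilpotent or invertible.
\end{cor}

\begin{proof}
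Give $W_*$ the zero Poisson structure. The morphism
\[
W_1\times W_*\times W_0\to Z,\qquad (x_1,x_*,x_0)\mapsto m(m(x_1,x_*),x_0)
\]
has differential $df^2$ on $V_1$, $df\,dg$ on $V_*$, and $dg$ on $V_0$. Each of these is an automorphism of the subspace in question.
\end{proof}

\subsection{Exchange of factors}

\begin{proof}[Proof of Theorem~\ref{KS}]
A factorization exists by induction on the dimension. Suppose that $Z_1\times\dots\times Z_r\cong Y_1\times\dots\times Y_s$, with all factors indecomposable and of positive dimension. Let $a_j:Z_1\to Y_j$ and $a_j':Y_j\to Z_1$ be given by inclusion followed by projection. Then $\sum_jd(a_j'a_j)=1$. By Corollary~\ref{fitting}, each summand is nilpotent or invertible. Taking traces, we see that one is invertible, say for $j=1$.

It follows that $d(a_1a_1')$ is not nilpotent. By Corollary~\ref{fitting}, applied to $Y_1$, it is invertible. Hence $a_1$ is an isomorphism. Inclusion followed by projection also gives a morphism
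\[
Y_2\times\dots\times Y_s\to Z_2\times\dots\times Z_r
\]
between germs of equal dimension. The kernel of its differential is the intersection of the tangent spaces of $Z_1$ and $Y_2\times\dots\times Y_s$, which is $\ker da_1=0$. So it too is an isomorphism, and we conclude by induction on $r$.
\end{proof}

\end{document}
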